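# Mori Chambers for Blowings up of Products of Projective Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine the Mori chambers of the Mori dream spaces obtained by blowing up $s>a$ very general points of $(\mathbf P^{a-1})^{p-1}$. They are cut out by explicit Weyl group orbits of hyperplanes, and they coincide with the stable base locus chambers. This answers two questions of Dumitrescu and Zhang. All these varieties are log Fano. The three exceptional cases turn out to be moduli spaces of rank 3 bundles on del Pezzo surfaces, up to isomorphism in codimension one.

## 1. Introduction

The ground field is $\mathbf C$. Let $X=X^{a,p}_s$ be the blowing up of $(\mathbf P^{a-1})^{p-1}$ at $s=a+b$ very general points, where $b\ge1$. By work of Mukai [M1] and Castravet–Tevelev [CT], $X$ is a Mori dream space exactly when
$$1/a+1/b+1/p>1.\tag{1}$$
This is also the condition for the Weyl group $W$, generated by Cremona transformations and permutations, to be finite.

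We ask what the Mori chambers of $X$ are. For surfaces, Zariski decomposition gives the answer, so we assume that $N=\dim X=(a-1)(p-1)\ge3$.

Write a divisor class as $\sum d_jH_j-\sum m_iE_i$ and put $d=\sum d_j$. Let $\mathcal A$ be the set of $W$-translates of the linear forms
$$\sum_{i\in P}(d-m_i)-\sum_{j\in J}d_j,\tag{2}$$
where $P$ is a set of between $1$ and $a-1$ of the points, and $J$ is a nonempty set of factors. An *SQM* of $X$ is a normal projective $\mathbf Q$-factorial variety isomorphic to $X$ in codimension one.

**Theorem 1.1:** *Assume (1).*

*(a) The Mori chambers of $\mathrm{Eff}(X)$ are the chambers cut out by the hyperplanes $\gamma=0$, $\gamma\in\mathcal A$.*

*(b) On $X$, and on every SQM of $X$, distinct Mori chambers have distinct stable base loci.*

*(c) Every SQM of $X$ is smooth, and one of them is weak Fano. In particular, $X$ is log Fano.*

The proof is completed in Section 4.4. Its main step also gives the following.

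**Corollary 1.2:** *For $p=4$ or $5$, the blowing up of $(\mathbf P^2)^{p-1}$ at five very general points has an SQM which is a smooth Fano variety of dimension $2p-2$ and Picard number $p+4$. This SQM is a component of the moduli space of $(-K_S)$-stable bundles with rank $3$, $c_1=K_S$ and $c_2=3$ on a del Pezzo surface $S$ of degree $6-p$.*

### 1.1. Previous Work

For a single projective space ($p=2$) the chambers are known. Bauer [B] and Mukai [M2] treated $n+3$ points of $\mathbf P^n$ using parabolic bundles, and Araujo and Massarenti [AM] constructed log Fano structures. Mukai [M2] and Casagrande, Codogni and Fanelli [CCF] treated eight points of $\mathbf P^4$ using rank 2 bundles on a del Pezzo surface. The idea of varying the polarization, which we use in Section 4.3, is theirs. Brambilla, Dumitrescu, Postinghel and Santana Sánchez [BDPS1], [BDPS2] described the chambers by Weyl orbits and compared them with stable base loci.

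For products, Lesieutre and Park [LP] studied log Fano structures, and the fourfold $X^{3,3}_5$ belongs to the theory of del Pezzo varieties [KP]. We know of no earlier determination of the chambers, or proof of the log Fano property, for $X^{3,4}_5$ or $X^{3,5}_5$.

Dumitrescu and Zhang [DZ, Question 1.1] ask whether three results for $p=2$ extend to products. Theorem 1.1 answers their parts (1) and (3), on stable base loci and on walls, affirmatively. We do not treat their part (2), on duality for cones of moving curves.

### 1.2. Matrices and Blowings up

Choose coordinates so that $a$ of the points are the coordinate points $(e_i,\dots,e_i)$. Blowing up only these gives a toric variety $X_0$.

Let $x=(x_{ij})$ be an $a\times p$ matrix of variables. Fix a column $v$, index the factors by $j\ne v$, and use $z_{ij}=x_{ij}/x_{iv}$ as coordinates on the $j$th factor. The other $b$ points are then represented by matrices $t_1,\dots,t_b$ with nonzero entries.

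Put $r_i=d-m_i$ for the coordinate points, and put $n=\sum r_i$, $c_j=d_j$ and $c_v=n-d$. From now on $m_k$ and $E_k$ refer to the point $t_k$. A class is thus a triple
$$D=(r_1,\dots,r_a;\ c_1,\dots,c_p;\ m_1,\dots,m_b),\qquad \sum r_i=\sum c_j=n.$$
The rule $F(z)\mapsto F(z)\prod x_{iv}^{r_i}$ identifies $H^0(X,D)$ with the polynomials in $x$ that have row degrees $r_i$, column degrees $c_j$, and order at least $m_k$ at $t_k$.

This description of the Cox ring does not involve $v$, and it is symmetric under transposition. In particular $X^{a,p}_{a+b}$ and $X^{p,a}_{p+b}$ are SQMs of each other.

The group $W$ is generated by the permutations of rows, of columns and of the $t_k$, together with the *pivots* $s_{uvk}$. The pivot $s_{uvk}$ adds
$$n-r_u-c_v-m_k$$
to each of $n,r_u,c_v,m_k$. Geometrically, it exchanges the roles of $t_k$ and the $u$th coordinate point.

To make this explicit, rescale so that every entry of $t_k$ is $1$. The new coordinates are $z'_{uj}=z_{uj}$ and $z'_{ij}=z_{ij}-z_{uj}$ for $i\ne u$. So on the hyperplane $x_{uv}=1$, the pivot transforms sections by the substitution
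$$x'_{ij}=x_{ij}-x_{iv}x_{uj}\qquad(i\ne u,\ j\ne v),\tag{3}$$
with the other entries unchanged.

Each $w\in W$ therefore identifies the Cox ring of $X$ with that of another very general configuration. It preserves $n-\sum m_k$ and $n^2-\sum r_i^2-\sum c_j^2-\sum m_k^2$.

For sets $I$ of rows and $J$ of columns, write $r_I=\sum_{i\in I}r_i$ and $c_J=\sum_{j\in J}c_j$. Put
$$\gamma_{I,J}=n-r_I-c_J,\qquad Z_{I,J}=\{x: x_{ij}=0\text{ for all }(i,j)\in I\times J\}.$$
Then $\mathcal A$ consists of the $W$-translates of the $\gamma_{I,J}$ with $I,J$ nonempty and proper. Note that $\gamma_{I^c,J^c}=-\gamma_{I,J}$.

## 2. Background on Cones and Surfaces

We assume (1) from now on. Up to transposition there are three cases:

- **(A)** $b=1$;
- **(D)** $a=b=2$;
- **(E)** $a+b=5$, with $(a,p)$ one of $(2,4),(2,5),(3,3),(3,4),(3,5)$.

Call the classes in the orbit $WE_b$ *vertices*. Each is the class of a prime divisor and satisfies
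$$\sum m_k=n-1,\qquad \sum r_i^2+\sum c_j^2+\sum m_k^2=n^2+1.\tag{4}$$
The vertices generate $\mathrm{Eff}(X)$ by [CT, Theorem 2.7]. Only one simple reflection $\sigma$ moves $E_b$, so the edges of their convex hull are the translates of $[E_b,\sigma E_b]$.

In cases (A) and (D), the vertices are the weights of an exterior power and of a half-spin representation, respectively. These weights are minuscule, so
$$|n-r_u-c_v-m_k|\le1\quad\text{for every vertex, in cases (A) and (D).}\tag{5}$$

For $y\in\operatorname{Spec}\mathrm{Cox}(X)$, let $\omega(y)$ be the cone generated by the classes having a section that is nonzero at $y$. We use two facts from [HK].

- The Mori chambers are the GIT chambers. That is, they are distinguished by which cones $\omega(y)$ contain them.
- An SQM with ample class $H$ is the geometric quotient of $\{y:H\in\omega(y)\}$. The image of such a point $y$ lies in the stable base locus of $D$ exactly when $D\notin\omega(y)$.

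In case (E) we translate everything to a surface. Let $S_0$ be the toric del Pezzo surface of degree 6, with canonical class $K_0$. It has three conic bundle classes and two classes defining birational morphisms to $\mathbf P^2$. Call the set with $a$ elements $G_1,\dots,G_a$, and the other $V_1,\dots,V_b$. Then $G_i\cdot V_k=1$ and $\sum G_i=\sum V_k=-K_0$.

The six $(-1)$-curves of $S_0$ have classes $-K_0-G_i-V_k$. Let $\xi_{ik}$ be their equations, and let $y_j\in S_0$ be the point with Cox coordinates $\xi_{ik}=(t_k)_{ij}$. Let $\pi:S\to S_0$ blow up $y_1,\dots,y_p$, with exceptional curves $\Lambda_j$. Then $S$ is a del Pezzo surface of degree $e=6-p$. We write $K=K_S$, call $-K\cdot C$ the *degree* of $C$, and call $(-1)$-curves *lines*.

For $L\in N^1(S)$ put $\delta=-K\cdot L/a$, and define $\varphi(L)\in N^1(X)$ by
$$r_i=L\cdot G_i-\delta,\qquad c_j=L\cdot\Lambda_j,\qquad m_k=L\cdot V_k-(a-1)\delta .$$
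The map $\varphi$ sends $V_k$ to $E_k$, and it sends $V_{ij}=-K_0-G_i-\Lambda_j$ to the class of $x_{ij}$. Both spaces have dimension $p+4$, so $\varphi$ is an isomorphism.

The reflections in $G_i-G_{i'}$, $\Lambda_j-\Lambda_{j'}$, $V_k-V_{k'}$ and $V_{uv}-V_k$ correspond to the generators of $W$. Thus $W$ becomes the Weyl group of $S$. We identify the two spaces by $\varphi$. The vertices are then the conic bundle classes if $a=2$, and the classes defining birational morphisms to $\mathbf P^2$ if $a=3$.

For a class $C$ with $C^2+K\cdot C=-2$, put
$$\gamma_C(L)=L\cdot C-(a-1)\delta,\qquad h(C)=a+1-\deg C.$$
A direct calculation gives
$$\gamma_{\{i\},J}=\gamma_C\ \text{ and }\ h(C)=|J|,\qquad\text{for } C=-K_0-G_i-\sum_{j\in J}\Lambda_j.\tag{6}$$

We use the standard lists of such classes (see [Ma], [D, Chapter 8]). Those of degree 1 (lines) form one $W$-orbit, as do those of degree 2 (conics). When $e=1$, so do those of degree 0 (roots). Those of degree 3 form one orbit, apart from the classes $-K+2\Lambda$ with $\Lambda$ a line and $e=1$.

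**Lemma 2.1:** *For $\gamma\in\mathcal A$, each of the cones $\mathrm{Eff}(X)\cap\{\gamma\ge0\}$ and $\mathrm{Eff}(X)\cap\{\gamma=0\}$ is generated by the vertices it contains.*

**Proof:** It suffices to show that $\gamma$ never has strictly opposite signs at the two ends of an edge.

In cases (A) and (D), the ends of an edge differ by a root. Up to sign, the roots are those of the transpositions, the classes $(e_u;e_v;e_k)$, and in case (D) the classes $(1,1;e_v+e_{v'};1,1)$. On each of these $|\gamma_{I,J}|\le1$. This suffices, because $\gamma$ is integral on vertices.

In case (E) we may take $\gamma=\gamma_C$ with $\deg C\le a$. The ends $V,V'$ of an edge satisfy $V\cdot V'=a-1$. Riemann–Roch gives $\chi(V-C)=-\gamma_C(V)$, and $h^2(V-C)=0$ because $K-V+C$ has negative degree. So if $\gamma_C(V)<0$, then $V-C$ is effective. Since $V'$ is nef, this gives $C\cdot V'\le a-1$, that is, $\gamma_C(V')\le0$. ◊

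## 3. Applying the Weyl Group

We now show that every hyperplane of $\mathcal A$ is detected by base loci. The first step is a variant of Noether's inequality (cf. [DZ, Theorem 4.1]), in which only the Cremona transformations preserving a given subspace are allowed.

**Proposition 3.1:** *Let $I$ and $J$ be nonempty, and let $D$ be a vertex with $\gamma_{I,J}(D)\ge0$. Then the equation $f$ of $D$ does not vanish identically on $Z_{I,J}$.*

**Proof:** Put $g=\gamma_{I,J}(D)$, and use descending induction on $|I|+|J|$. If $J$ contains every column, then $r_I=0$ and $f$ does not involve the rows in $I$. The case in which $I$ contains every row is similar. So assume that $I$ and $J$ are proper.

Call $(u,v)$ *mixed* if exactly one of $u\in I$ and $v\in J$ holds. Let $W'$ be generated by the mixed pivots and by the permutations preserving $I$ and $J$. This group fixes $\gamma_{I,J}$. For a mixed pivot, the substitution (3) preserves $Z_{I,J}\cap\{x_{uv}=1\}$. We may therefore replace $D$ by any element of $W'D$.

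Enlarging $I$ or $J$ shrinks $Z_{I,J}$. So by induction we are done if some element of $W'D$ satisfies
$$r_u\le g\text{ for some }u\notin I,\quad\text{or}\quad c_v\le g\text{ for some }v\notin J.\tag{7}$$

Choose $D$ in its $W'$-orbit with $n$ minimal. If $D=E_k$, then $f$ is constant. If $f=x_{uv}$, then $(u,v)\notin I\times J$ because $g\ge0$. In both cases we are done.

Otherwise, since $D$ is prime, all $m_k\ge0$. Also $r_u+c_v\le n$ for all $u,v$, since $x_{uv}$ would divide $f$ if not.

Let $m=\max m_k$. Let $\rho_1,\rho_0$ be the maxima of $r_i$ on and off $I$, and let $\sigma_1,\sigma_0$ be the maxima of $c_j$ on and off $J$. Minimality of $n$ gives $\rho_1+\sigma_0\le n-m$ and $\rho_0+\sigma_1\le n-m$. Put $\kappa=\rho_0+\sigma_0+m-n$, so that $\kappa\le m$.

Since $r_{I^c}=c_J+g$ and $c_{J^c}=r_I+g$, equation (4) yields
$$\begin{aligned}n^2+1&\le(\rho_1+\sigma_0)r_I+(\rho_0+\sigma_1)c_J+g(\rho_0+\sigma_0)+m(n-1)\\&\le n^2+g\kappa-m.\end{aligned}$$
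Thus $g\kappa\ge m+1$, which forces $g\ge2$. This proves the proposition when $g\le1$.

In cases (A) and (D), we have $\kappa\le1$ by (5), and $m\ge(n-1)/2$ by (4). Hence $g>n/2$. If $I^c$ and $J^c$ were both singletons, we would have $g=\rho_0+\sigma_0-n\le0$. So one of them indexes at least two entries, and the smallest of these is at most $n/2$. This gives (7).

There remains case (E) with $g\ge2$. The proposition is clear if $|I|=|J|=1$, because $D$ is prime. Otherwise, by (6), one of the following holds.

- $|I|=1$, $\gamma_{I,J}=\gamma_C$, and $C\cdot\Lambda_v=0$ for $v\notin J$.
- $|I|=2$, $a=3$, $\gamma_{I,J}=-\gamma_C$, and $C\cdot\Lambda_v=1$ for $v\notin J$.

We find a line $\Lambda$ with $D\cdot\Lambda\le g$, and with $C\cdot\Lambda=0$ or $1$ respectively.

In the first situation, $C\cdot D=g+a-1\ge a+1$. By the lists, $C$ is either a conic with $a=3$, or a line with $e=1$.

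If $C$ is a conic, take a reducible member of $|C|$, and let $\Lambda$ be the component with the smaller value of $D\cdot\Lambda$. Then $D\cdot\Lambda\le(g+2)/2\le g$.

If $C$ is a line, there is a line $\Lambda'$ with $D\cdot\Lambda'=0$ and $C\cdot\Lambda'=2$. For $a=3$, this holds because in the plane model given by $D$ the class $C$ is $(4;2^3,1^5)$, $(5;2^6,1^2)$ or $(6;3,2^7)$. For $a=2$, each of the seven reducible members of $|D|$ has a component meeting $C$ at least twice, and only one line on $S$ meets $C$ more than twice. Now $\Lambda=K+C+\Lambda'$ is a line with $C\cdot\Lambda=0$ and $D\cdot\Lambda=g-1$.

In the second situation, $C\cdot D=2-g\le0$. We again use the plane model given by $D$. Either $C$ is one of its exceptional curves, or $e=1$ and $C$ is a root.

If $C$ is exceptional, let $\Lambda$ join the corresponding point to another blown-up point. Then $D\cdot\Lambda=1$. If $C$ is a root, some exceptional curve $\Lambda'$ has $C\cdot\Lambda'=-1$. Then $\Lambda=\Lambda'-C$ is a line with $C\cdot\Lambda=1$ and $D\cdot\Lambda=g-2$.

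Finally, $W'$ is the full stabilizer of $C$. Indeed, put $h=h(C)$. The generators of $W'$ contain a Dynkin diagram in which an end of a chain of $b-1$ nodes is joined to two mixed pivots. One pivot carries a chain of $p-h-1$ nodes, and the other carries chains of $a-2$ and $h-1$ nodes. For the conics, lines and roots above, this diagram is $D_{p+2}$, $E_{p+2}$ and $E_7$ respectively. These are the types of their stabilizers.

Each of these stabilizers is transitive on the lines having the specified intersection with $C$. So some element of $W'$ takes $\Lambda$ to a $\Lambda_v$ with $v\notin J$, and (7) follows. ◊

**Corollary 3.2:** *For each $\gamma\in\mathcal A$ there is a point $y$ with $\omega(y)=\mathrm{Eff}(X)\cap\{\gamma\ge0\}$. Consequently, effective classes on strictly opposite sides of $\gamma=0$ have different stable base loci on every SQM.*

**Proof:** Using $W$, we may assume that $\gamma=\gamma_{I,J}$. Let $y$ be evaluation at a general matrix of $Z_{I,J}$. A monomial that is nonzero at $y$ has $r_I+c_J\le n$, so $\gamma\ge0$ on $\omega(y)$. The other inclusion follows from Proposition 3.1 and Lemma 2.1.

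Given an SQM, choose an ample class $H$ with $\gamma(H)\ne0$. Since $-\gamma\in\mathcal A$, we may assume that $\gamma(H)>0$. Then $y$ gives a point of the SQM, and this point lies in the stable base locus of an effective class $D$ exactly when $\gamma(D)<0$. ◊

## 4. Locating the Walls

We show in each case that there are no other walls, and that all SQMs are smooth.

### 4.1. The Case of $a+1$ Points

Take all entries of $t_1$ to be $1$. By homogeneity, order at $t_1$ is order along the matrices of rank one. The symbolic powers of their ideal are spanned by products of minors, where an $l\times l$ minor counts for $l-1$ [DEP]. So $\mathrm{Cox}(X)$ is the Plücker ring of $\mathrm{Gr}(a,a+p)$, and $W$ is the symmetric group on the $a+p$ rows and columns.

The minor with rows $I'$ and columns $J'$ corresponds to the $a$-element set $B=(I')^c\cup J'$. On it,
$$\gamma_{I,J}=|I^c|-|B\cap(I^c\cup J)|.$$
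By [GGMS], each $\omega(y)$ is the cone over a matroid polytope. Such a polytope is cut out of the hypersimplex by inequalities $|B\cap T|\le\rho$ with $\rho$ an integer. Those whose hyperplanes meet the interior are $W$-translates of the forms above. Hence there are no other walls.

The edges of a full-dimensional matroid polytope span the root lattice. So for a general weight the torus acts freely on the semistable locus, and the SQMs are smooth.

### 4.2. Four Points on a Product of Lines

Transpose to the blowing up of $\mathbf P^N$ at $N+3$ points. Its vertices are indexed by the odd subsets $T$ of the points. If $|T|=2l+1$, the vertex has degree $l$, multiplicity $l-1$ on $T$, and multiplicity $l$ off $T$.

We use the description due to Bauer and Mukai ([B], [M2]; see [AM]). The SQMs are smooth moduli spaces of parabolic bundles. Each wall lies in a hyperplane passing through the vertices with $|P\triangle T|=q$, for some subset $P$ and some $q$ with $2\le q\le N+1$.

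The group $W$ is transitive on subsets of a given parity, so we may take $|P|=q-1$. The form (2) has value $(|P|+1-|P\triangle T|)/2$ at the vertex $T$. So these hyperplanes belong to $\mathcal A$.

### 4.3. Five Points

We are now in case (E). We consider torsion-free sheaves $\mathcal E$ on $S$ with
$$\operatorname{rank}\mathcal E=a,\qquad c_1(\mathcal E)=K,\qquad\chi(\mathcal E)=0.\tag{8}$$
Stability means slope stability for a class $L$ in the interior $\Omega$ of $\mathrm{Eff}(X)$. Such a class is ample on $S$, because the vertices are nef.

When $\chi(\mathcal F)=\chi(\mathcal G)=0$, Riemann–Roch reads
$$\chi(\mathcal F,\mathcal G)=-\operatorname{rk}\mathcal F\operatorname{rk}\mathcal G+(\operatorname{rk}\mathcal G)\,K\cdot c_1(\mathcal F)-c_1(\mathcal F)\cdot c_1(\mathcal G).$$
Let $\mathcal L=\mathcal O(K+C)$ have $\chi=0$, that is, $C^2+K\cdot C=-2$. Then $\gamma_C(L)$ is the slope of $\mathcal L$ minus the slope of $\mathcal E$. If $[\mathcal R]=[\mathcal E]-[\mathcal L]$ and $h=h(C)$, we get
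$$\begin{gathered}1-\chi(\mathcal E,\mathcal E)=N,\qquad 1-\chi(\mathcal R,\mathcal R)=(a-2)(h-1),\\ -\chi(\mathcal R,\mathcal L)=h,\qquad-\chi(\mathcal L,\mathcal R)=(a-1)(p-h).\end{gathered}\tag{9}$$

**Lemma 4.1:** *Let $L\in\Omega$, and let $\mathcal E$ be $L$-semistable and satisfy (8).*

*(a) The stable factors of $\mathcal E$ are vector bundles with $\chi=0$.*

*(b) A factor of rank one is $\mathcal O(K+C)$, with $\gamma_C\in\mathcal A$, $\gamma_C(L)=0$ and $1\le h(C)\le p-1$.*

*(c) If $L$ lies on no hyperplane of $\mathcal A$, then $\mathcal E$ is stable. If $L$ lies on exactly one, then $\mathcal E$ has at most two factors.*

**Proof:** (a) A torsion-free stable factor $\mathcal F$ has slope $K\cdot L/a$, which lies strictly between $K\cdot L$ and $0$. So $H^0$ and $H^2$ of $\mathcal F^{**}$ vanish, and $\chi(\mathcal F)\le\chi(\mathcal F^{**})\le0$. The numbers $\chi(\mathcal F)$ sum to zero, so equality holds throughout.

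It follows that $\operatorname{Hom}$ vanishes between nonisomorphic factors. Also $\operatorname{Ext}^2$ vanishes between any two factors, by Serre duality.

(b) Since $K$ is not divisible by $a$, a factor $\mathcal L$ occurs at most $a-1$ times. Hence $\chi(\mathcal L,\mathcal E)\le a-1$, and (9) gives $h\le p$.

Suppose that $h=p$. Then $G=-K-C$ has degree $b$ and square $b-2$. The index theorem gives $G\cdot V\ge1$ for every vertex $V$. So $\gamma_C(V)=1-G\cdot V\le0$, and $\gamma_C$ cannot vanish at a point of $\Omega$. Thus $h\le p-1$.

If all factors have rank one, their values of $h$ sum to $(a-1)p$, so each is positive. Otherwise there is a stable factor $\mathcal R$ of rank 2, and $\chi(\mathcal R,\mathcal R)\le1$ gives $h\ge1$.

Now (6) and the orbit lists in Section 2 show that $\gamma_C\in\mathcal A$. When $a=2$ we use here the identity $\gamma_{-K-C}=-\gamma_C$. When $a=3$ the class $C=-K+2\Lambda$ cannot occur, since it has $\gamma_C(L)=\delta+2L\cdot\Lambda>0$.

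(c) Since $a\le3$, a strictly semistable sheaf has a factor of rank one. Each form in $\mathcal A$ is integral on vertices and takes the value $1$ on one of them. So proportional forms in $\mathcal A$ agree up to sign. Three factors would give three such forms with sum zero, which is impossible. ◊

For $L$ in a chamber of $\mathcal A$ in $\Omega$, the moduli space $M_L$ of sheaves satisfying (8) is therefore smooth and projective of pure dimension $N$. It depends only on the chamber. It has a universal bundle, because $K\cdot\Lambda_1=-1$ [HL, Section 4.6].

For a family $\mathcal E$ on $S\times B$ and a class $L'\in N^1(S)$, put
$$\lambda(L')=\mathrm{pr}_{B*}\Big(\big(c_2(\mathcal E)-\tfrac{a-1}{2a}c_1(\mathcal E)^2\big)\cdot L'\Big).$$
By Li's theorem [HL, Section 8.2], $\lambda(L)$ is semiample on $M_L$ for rational $L$, and its morphism separates nonisomorphic slope stable bundles. In our situation $\lambda(L)$ is thus ample.

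**Lemma 4.2:** *Let $M^+$ and $M^-$ be the moduli spaces for adjacent chambers, on the sides $\gamma_C>0$ and $\gamma_C<0$ of a hyperplane.*

*(a) If the hyperplane is not of the form $\gamma_V=0$ with $V$ a vertex, then $M^+$ and $M^-$ are isomorphic in codimension one, compatibly with $\lambda$.*

*(b) If $C=V$ is a vertex, then either $M^+=M^-$, or there is a blowing up $q:M^+\to M^-$ of one point. In the second case $\lambda^+=q^*\lambda^--\gamma_VP$, where $P$ is the exceptional divisor.*

**Proof:** Take $L$ general on the common facet. The $L$-stable bundles lie in both spaces. By Lemma 4.1, the remaining points of $M^+$ and $M^-$ are, respectively, the nonsplit extensions
$$0\to\mathcal R\to\mathcal E\to\mathcal L\to0,\qquad 0\to\mathcal L\to\mathcal E\to\mathcal R\to0,$$
where $\mathcal L=\mathcal O(K+C)$ and $\mathcal R$ is $L$-stable. By (9), these loci have codimension at least $h$ and $(a-1)(p-h)$.

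Both numbers are at least 2, unless $h=1$, or $a=2$ and $h=p-1$. In those cases $C$ or $-K-C$ is a vertex. This proves (a).

Suppose that $h=1$. Then $\chi(\mathcal R,\mathcal R)=1$, so there is at most one stable $\mathcal R$. If it exists, the two loci are a divisor $P$, which is a bijective image of $\mathbf P^{N-1}$, and a single point. Their complements are isomorphic.

By Zariski's main theorem this isomorphism extends to a morphism $q$. A birational morphism of smooth projective varieties with irreducible exceptional divisor and smooth centre is the blowing up of that centre [ES, Theorem 1.1].

Over a line in $P$ the family is an extension of $\mathcal L$ by $\mathcal R\boxtimes\mathcal O(1)$. On this line $\lambda^+(L')$ has degree $L'\cdot V+(a-1)K\cdot L'/a=\gamma_V(L')$. This gives the formula. ◊

**Theorem 4.3:** *Let $L$ be a general class such that $\varphi(L)$ is ample on $X$ and its part $(r;c)$ is ample on $X_0$. Then a component of $M_L$ is an SQM of $X$, and under this identification $\lambda=\varphi$.*

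**Proof:** We first realize $X_0$ as a component of a moduli space, and then cross $b$ divisorial walls.

Put $\mathcal F=\bigoplus\mathcal O_S(-G_i)$. Our Cox coordinates identify its fibres along $\Lambda_j$ with $\mathbf C^a$. Let $x$ be a matrix with nonzero columns. Define $\mathcal E_x$ by allowing sections of $\mathcal F$ a simple pole along each $\Lambda_j$, in the direction of column $j$. Then
$$0\to\mathcal F\to\mathcal E_x\to\bigoplus\mathcal O_{\Lambda_j}(-1)\to0,$$
so $\mathcal E_x$ is a bundle satisfying (8).

We have $\pi^*\pi_*\mathcal E_x=\mathcal F$, and every automorphism of $\mathcal F$ is diagonal. Hence $\mathcal E_x$ determines $x$ up to scaling of rows and columns.

On a general curve of $|V_k|$, the bundle $\mathcal E_x$ is $\mathcal O(-1)^a$. On a general curve of $|V_{ij}|$, it is obtained from $\mathcal O(-2)\oplus\mathcal O(-1)^{a-1}$ by allowing one pole in the direction of column $j$. Here $\mathcal O(-2)$ is the $i$th summand, so the result is again $\mathcal O(-1)^a$ if $x_{ij}\ne0$.

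Slope inequalities are linear in the polarization. So $\mathcal E_x$ is semistable for every nonnegative combination of the $V_k$ and of those $V_{ij}$ with $x_{ij}\ne0$.

Put $L_1=L+\sum\epsilon_kV_k$, with general $\epsilon_k>m_k(L)$. Since $(r;c)$ is ample on $X_0$, the class $L_1$ is such a combination for every $x$ representing a point of $X_0$. We obtain an injective morphism $X_0\to M_{L_1}$. Both sides are smooth and projective of dimension $N$, so it is an isomorphism onto a component.

In the family over $X_0$, the sheaves $\mathcal O(-G_i)$ and $\mathcal O_{\Lambda_j}(-1)$ are twisted by line bundles with classes $\alpha_i$ and $\beta_j$, where $\alpha_i-\beta_j$ is the class of $x_{ij}$. The exact sequence gives
$$\lambda(L')=\sum(L'\cdot G_i+L'\cdot K/a)\,\alpha_i-\sum(L'\cdot\Lambda_j)\,\beta_j.$$
This is the part $(r;c)$ of $\varphi(L')$.

Now move along the segment from $L_1$ to $L$. The form $\gamma_{V_k}=m_k$ is nonnegative on movable classes, and on vertices other than $V_k$. By $W$-symmetry, $\gamma_V(L)>0$ for every vertex $V$, and $\gamma_V(L_1)>0$ unless $V$ is one of the $V_k$. So the only hyperplanes of type (b) in Lemma 4.2 that we cross are $m_k=0$, for $k=1,\dots,b$.

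It remains to identify what happens at these. The sections $\xi_{ik}$ define a subbundle $\mathcal O(K_0+V_k)\subset\mathcal F$, whose direction along $\Lambda_j$ is column $j$ of $t_k$. Writing $\mathcal R$ for the quotient, we obtain
$$0\to\mathcal O(K+V_k)\to\mathcal E_{t_k}\to\mathcal R\to0.$$
This sequence does not split, since $\mathcal E_{t_k}$ is $L_1$-stable.

We claim that $\mathcal R$ is semistable on all of $\Omega\cap\{m_k=0\}$. This is clear for $a=2$.

For $a=3$, the bundle $\mathcal R$ is the pullback of $T_{\mathbf P^2}(-2)$ under $|V_k|$. Indeed, the sections of $T_{\mathbf P^2}(-1)$ vanishing at the three points blown up in $S_0$ give a surjection from $\mathcal F$ onto this pullback, with kernel $\mathcal O(K_0+V_k)$. If $V$ is a vertex with $m_k(V)=0$, a general curve of $|V|$ maps isomorphically to a smooth conic. On it $\mathcal R$ is $\mathcal O(-1)^2$. The claim now follows from Lemma 2.1.

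At the crossing point $\mathcal R$ is stable, by Lemma 4.1(c). So the point blown up there is $[\mathcal E_{t_k}]$. This bundle is also $L_1$-stable, so near it the moduli space is identified with a neighbourhood of $t_k$ in $X_0$.

All other crossings are isomorphisms in codimension one. The resulting component of $M_L$ is therefore an SQM of $X$. By Lemma 4.2(b), the $k$th blowing up contributes $-m_kE_k$ to $\lambda$. Hence $\lambda=\varphi$. ◊

**Corollary 4.4:** *In case (E), each chamber of $\mathcal A$ lies in a Mori chamber, and the corresponding model is smooth.*

**Proof:** Let $L'$ be a general rational class in the chamber, and move from $L$ to $L'$ along a segment. Every hyperplane $\gamma_V=0$ that we meet is crossed from its positive side, so $\gamma_V(L')<0$.

By Lemma 4.2, the section ring of $\lambda(L')$ is unchanged at every crossing. At the end $\lambda(L')$ is ample. So the model of $X$ defined by $\varphi(L')$ is the corresponding component of $M_{L'}$. This model, and the map to it, depend only on the chamber. ◊

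**Example 4.5:** For $(\mathbf P^2)^4$ blown up at five points, the walls lie in four orbits of hyperplanes. They have $17280$, $2160$, $240$ and $240$ members, for $h=1,2,3,4$ respectively. For $(\mathbf P^2)^3$ the numbers are $576$, $126$ and $56$. For $(\mathbf P^2)^2$ they are $72$ and $27$.

### 4.4. Proofs of Theorem 1.1 and Corollary 1.2

By Sections 4.1–4.3, every wall lies in a hyperplane of $\mathcal A$. By Corollary 3.2, different chambers of $\mathcal A$ have different stable base loci on every SQM. This proves parts (a) and (b).

We have also seen that all SQMs are smooth. The $W$-invariant classes form a line, and this line contains
$$-K_X=(p,\dots,p;\ a,\dots,a;\ N-1,\dots,N-1).$$
Hence $-K_X$ is a positive multiple of the sum of the $W$-translates of an ample class. So it lies in the interior of the movable cone, and it is nef and big on some SQM. That SQM is log Fano. For $\mathbf Q$-factorial Mori dream spaces this property depends only on the Cox ring [GOST], so $X$ is log Fano as well. This proves (c).

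Finally, in case (E) with $a=3$, we have $-K_X=\varphi(-3K)$ and $\gamma_C(-3K)=3\deg C-2e$. For $e=1$ or $2$ this is never zero. So $-K_X$ lies in the interior of a chamber of the movable cone, and the corresponding component of $M_{-K}$ is Fano. Since $\chi(\mathcal E)=3-c_2(\mathcal E)$, condition (8) says that $c_2=3$. This proves Corollary 1.2. ◊

## References

[AM] Araujo, C. and Massarenti, A. *Explicit log Fano structures on blow-ups of projective spaces*, Proc. London Math. Soc. 113 (2016).

[B] Bauer, S. *Parabolic bundles, elliptic surfaces and SU(2)-representation spaces of genus zero Fuchsian groups*, Math. Ann. 290 (1991).

[BDPS1] Brambilla, M. C., Dumitrescu, O., Postinghel, E. and Santana Sánchez, L. J. *Duality and polyhedrality of cones for Mori dream spaces*, arXiv preprint.

[BDPS2] ———. *Birational geometry of blowups via Weyl chamber decompositions and actions on curves*, arXiv preprint.

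[CCF] Casagrande, C., Codogni, G. and Fanelli, A. *The blow-up of $\mathbf P^4$ at 8 points and its Fano model, via vector bundles on a del Pezzo surface*, Rev. Mat. Complut. 32 (2019).

[CT] Castravet, A.-M. and Tevelev, J. *Hilbert's 14th problem and Cox rings*, Compositio Math. 142 (2006).

[DEP] De Concini, C., Eisenbud, D. and Procesi, C. *Young diagrams and determinantal varieties*, Invent. Math. 56 (1980).

[D] Dolgachev, I. *Classical Algebraic Geometry*, Cambridge University Press, 2012.

[DZ] Dumitrescu, O. and Zhang, Y. *On Weyl divisors on blow-ups of products of projective spaces*, arXiv:2612.08319.

[ES] Ein, L. and Shepherd-Barron, N. *Some special Cremona transformations*, Amer. J. Math. 111 (1989).

[GGMS] Gelfand, I. M., Goresky, M., MacPherson, R. and Serganova, V. *Combinatorial geometries, convex polyhedra, and Schubert cells*, Adv. Math. 63 (1987).

[GOST] Gongyo, Y., Okawa, S., Sannai, A. and Takagi, S. *Characterization of varieties of Fano type via singularities of Cox rings*, J. Algebraic Geom. 24 (2015).

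[HK] Hu, Y. and Keel, S. *Mori dream spaces and GIT*, Michigan Math. J. 48 (2000).

[HL] Huybrechts, D. and Lehn, M. *The Geometry of Moduli Spaces of Sheaves*, 2nd ed., Cambridge University Press, 2010.

[KP] Kuznetsov, A. and Prokhorov, Yu. *On higher-dimensional del Pezzo varieties*, Izv. Math. 87 (2023).

[LP] Lesieutre, J. and Park, J. *Log Fano structures and Cremona maps for multiple blowups*, Proc. Amer. Math. Soc. 145 (2017).

[Ma] Manin, Yu. I. *Cubic Forms*, 2nd ed., North-Holland, 1986.

[M1] Mukai, S. *Geometric realization of T-shaped root systems and counterexamples to Hilbert's fourteenth problem*, in: Algebraic Transformation Groups and Algebraic Varieties, Springer, 2004.

[M2] ———. *Finite generation of the Nagata invariant rings in A-D-E cases*, RIMS preprint 1502, 2005.
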